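# The Liouville current of a Finsler 1/n-translation surface determines the metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozzetti and Shi constructed Liouville currents for compatible Finsler metrics on 1/n-translation surfaces. We prove that this current is a complete invariant of the metric. Consequently these metrics are marked length spectrum rigid. The two metrics being compared may have different orders n and different norms, and the norms need not be smooth, strictly convex or symmetric. We also show that, for n ≥ 3, a single multi-foliation current determines the 1/n-translation structure.

## 1. Introduction

Let S be a closed oriented surface of genus at least 2, and let Γ = π₁(S). A *flat metric* φ on S is a Euclidean cone metric whose cone angles all exceed 2π. Let H ⊂ SO(2) be its holonomy group. We use oriented isometric charts whose transition maps have linear parts in H.

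A *norm* on ℝ² is a convex, positively homogeneous function that is positive away from 0. It need not be symmetric. A *flat Finsler structure* (φ,F) is a flat metric together with a parallel field of norms off the cone points, that is, an H-invariant norm F. The structures with H finite are the compatible Finsler metrics on 1/n-translation surfaces of [PS], for all n. If H is infinite, F is a multiple of the Euclidean norm.

Write ℓ_F(γ) for the infimum of F-length over the oriented free homotopy class γ. An *affine equivalence* (S,φ₁) → (S,φ₂) is a homeomorphism isotopic to the identity that matches the cone points and is affine in charts elsewhere.

### Previous results

Pozzetti and Shi [PS] construct, for H finite and F symmetric, a geodesic current L with i(L,γ) = ℓ_F(γ) for all γ. They propose rigidity questions as a future application. Martínez-Granado and Thurston [MT] have since shown that every symmetric length metric on S has such a current. This settles existence. In that generality the current cannot determine the metric, since a metric can be altered inside a bubble that no shortest curve enters.

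Rigidity is known for the Euclidean norm. Duchin, Leininger and Rafi [DLR] proved it for quadratic differentials, and Bankovic and Leininger [BL] for all flat metrics. Duchin, Erlandsson, Leininger and Sadanand [DELS] showed that the support of the Euclidean Liouville current already determines φ up to affine equivalence. For the triangular norm of a cubic differential, Reid [R] recovers the Finsler surface as the dual space of an oriented current. I know of no rigidity theorem covering general norms.

### New results

**Theorem A.** Let (φ₁,F₁) and (φ₂,F₂) be any two flat Finsler structures on S. If ℓ_{F₁} = ℓ_{F₂}, there is an affine equivalence f with f\*F₂ = F₁.

Every flat Finsler structure has an explicit oriented current Λ_F, given by the classical Crofton construction (§2). It satisfies

$$i(\Lambda_F,\gamma)=\tfrac12\big(\ell_F(\gamma)+\ell_F(\gamma^{-1})\big).\tag{1}$$

For symmetric F, forgetting orientations gives the Liouville current of [PS] and [MT]. The next theorem strengthens the existence theorem of [PS] to a classification.

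**Theorem B.** We have Λ_{F₁} = Λ_{F₂} if and only if there is an affine equivalence f such that f\*F₂ − F₁ is a parallel 1-form. This form is zero if both norms are symmetric, or if the holonomy is nontrivial.

**Theorem C.** Let F₁ and F₂ be symmetric, with supp Λ_{F₁} = supp Λ_{F₂}. Suppose that the directions of the extreme points of the unit ball of F₁ form a set of positive Lebesgue measure. Then φ₁ and φ₂ are affinely equivalent.

**Corollary D.** Let n ≥ 3. Two 1/n-translation structures on S with the same oriented horizontal multi-foliation current μ₀ of [PS] are isomorphic by a map isotopic to the identity.

Corollary D fails for n = 1, 2, since one can stretch horizontally. The case n = 3 is essentially contained in [R].

For strictly convex norms, Theorems A–C follow quickly from [DELS]. The difficulty lies with unit balls that have flat sides. These include the ℓ¹, hexagonal and θ-norms that motivate [PS]. For such norms the support alone need not suffice.

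**Example.** Take the L-shaped translation surface made of three squares, with the ℓ¹ norm. Its current is a weighted sum of the cores of the horizontal and vertical cylinders. Changing the height of one horizontal cylinder preserves the support. It changes the ratio of the areas of the two horizontal cylinders, and hence the affine class. So the hypothesis on extreme points in Theorem C cannot be dropped.

The proof has two parts. For polygonal norms, the current yields a multivalued affine map between the surfaces, and the cone points force this map to be single-valued (§4). For general norms, we show that the current determines its individual multi-foliations, which reduces the problem to the polygonal case (§5).

## 2. Preliminaries

Let X be the universal cover of (S,φ), a CAT(0) space, and let P be its set of cone points. Let G be the space of ordered pairs of distinct points of ∂Γ = ∂X. An oriented complete geodesic c has endpoints ∂c = (c⁻,c⁺) ∈ G.

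A *current* is a Γ-invariant Radon measure on G. It is *symmetric* if it is invariant under exchanging the two endpoints. The number i(μ,γ) is the mass of a fundamental domain for ⟨γ⟩ acting on the pairs that link the axis of γ. Every atom of a current is fixed by a nontrivial element of Γ, because its orbit is locally finite.

A *line* is an oriented complete geodesic of X containing no cone point.

### Results we use

**(F1)** The endpoint map on complete geodesics is continuous and proper. The geodesics with given endpoints fill a flat strip, possibly of width zero. Strips of positive width cover cylinders, so there are countably many maximal ones. The surface has a triangulation by Euclidean triangles whose vertex set is the set of cone points. See [DELS, §2].

**(F2)** A line meets a geodesic not contained in it at most once, and transversally. It crosses a complete geodesic exactly when their endpoints link. Geodesic triangles have angle sum at most π. In particular, distinct lines crossing a third line at the same oriented angle are disjoint. If unit vectors converge to a tangent vector of a line l, then complete geodesics tangent to them converge to l. These are standard consequences of the CAT(0) property [BH] and the fact that geodesics branch only at cone points.

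**(F3)** A limit of lines makes angle π on one side at each of its cone points, and this side switches at most once. Only countably many such limits contain two or more cone points [BL, §2.4].

**(F4)** A symmetric current μ is determined by the numbers i(μ,γ) [O].

**(F5)** If the closure in G of the set of endpoints of all lines is the same for φ₁ and φ₂, then φ₁ and φ₂ are affinely equivalent. This is the Support Rigidity Theorem of [DELS], combined with their Proposition 7.

**(F6)** If H is finite, let Z be the connected H-cover of S minus its cone points on which the holonomy is trivial. It is a closed translation surface with its singularities removed. The straight-line flow on Z is uniquely ergodic in almost every direction [KMS]. It has a closed orbit in a dense set of directions [M].

The next lemma is Theorem 1.1 of [PS]. We give a short proof that covers asymmetric norms.

**Lemma 1.** Closed φ-geodesics minimize F-length in their free homotopy classes.

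*Proof.* Let F_ε = F + ε|·|. Its triangle inequality is strict except for positively proportional vectors. By Arzelà–Ascoli and lower semicontinuity of length, there is an F_ε-shortest path from any point of X to any other.

Such a path has no loops, so it meets P finitely often. It is straight off P. It makes no angle smaller than π at a cone point, since it could then be shortened inside a Euclidean sector. It is therefore the φ-geodesic. Letting ε → 0 shows that φ-geodesic segments in X minimize F-length.

If a closed curve η is homotopic to a closed φ-geodesic γ, it follows that k·length_F(γ) ≤ k·length_F(η) + C for all k ≥ 1, with C independent of k. Divide by k and let k → ∞. ∎

### Currents from measures on directions

Let ν be a finite H-invariant measure on the circle S¹ of unit vectors, and put D = supp ν. A *D-line* is a line with direction in D.

The measure area × ν is invariant under the geodesic flow. So it is the product of arclength with a measure m_ν on the space of lines. Explicitly, the lines crossing a segment s ↦ x + sv in a chart carry the measure

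$$|\det(u,v)|\,ds\,d\nu(u),\tag{2}$$

where u is the direction of the line. No mass is lost to singular trajectories, because for each u transverse to v only countably many values of s give a trajectory that hits P.

Put Λ(φ,ν) = ∂_\* m_ν. This is a current by (F1). By (2) and (F2),

$$\operatorname{supp}\Lambda(\varphi,\nu)=\overline N,\qquad N=\{\partial l: l\text{ is a }D\text{-line}\}.\tag{3}$$

For a norm F, let h(θ) = F(cos θ, sin θ). By convexity, the distribution ν_F = (h + h″)/4 is a positive measure. Its support is the set of directions of extreme points of the unit ball. We define

$$\Lambda_F=\Lambda(\varphi,\nu_F).$$

Integration by parts gives

$$\int|\det(u,v)|\,d\nu_F(u)=\tfrac12\big(F(v)+F(-v)\big).\tag{4}$$

Apply (2) and (4) to the straight segments of a closed φ-geodesic. With (F2) and Lemma 1, this proves (1).

If F is differentiable at u₀ and u₁, integration over the counterclockwise arc between them gives

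$$\int_{u_0}^{u_1}\det(u,v)\,d\nu_F(u)=\tfrac14\big(dF_{u_1}(v)-dF_{u_0}(v)\big).$$

The right side does not involve the Euclidean structure. Hence Λ_F is invariant under affine equivalences that carry one norm to the other.

Call ν *admissible* if it is invariant under H and −Id, and its support contains two non-parallel directions. All our results follow from the next theorem, which is proved in §§3–5.

**Theorem 2.** For j = 1, 2, let ν_j be admissible for φ_j, with support D_j, and put Λ_j = Λ(φ_j,ν_j). Suppose that either

* (a) Λ₁ = Λ₂, or
* (b) supp Λ₁ = supp Λ₂ and D₁ has positive Lebesgue measure.

Then φ₁ and φ₂ are affinely equivalent.

## 3. Two lemmas on the support

Fix an admissible ν and put Λ = Λ(φ,ν).

Let a and b be lines crossing at x with directions u and v. They cross *positively* if det(u,v) > 0. Equivalently, (a⁺,b⁺,a⁻,b⁻) is in counterclockwise order. In that case, write ∠(a,b) ∈ (0,π) for the angle from u to v.

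Two directions u, v ∈ D are *consecutive* if the open counterclockwise arc from u to v is a component of S¹∖D. Such an arc has length less than π, by admissibility. A pair (a,b) of D-lines is *consecutive* if the lines cross and their directions at the crossing are consecutive.

**Lemma 3.** A positively crossing pair (a,b) of D-lines is consecutive if and only if the open box B = (a⁻,b⁻) × (a⁺,b⁺) is disjoint from supp Λ.

The angle comparison in the proof is the one used in [O] and in [PS, §5.1].

*Proof.* Suppose w ∈ D lies strictly between u and v. Take lines of direction w through points tending to x. A subsequence converges to a geodesic through x with direction w, whose endpoints lie in B. So B meets supp Λ, by (3).

Conversely, suppose B meets supp Λ. By (3), it contains ∂c for some D-line c. The lines a and b cut X into four quadrants. The line c runs from the quadrant between their backward rays to the quadrant between their forward rays.

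If c passes through x, then 0 < ∠(a,c) < ∠(a,b). Otherwise c cuts a triangle off one of the other two quadrants. This triangle has angle π − ∠(a,b) at x, angle ∠(a,c) at a ∩ c, and a positive third angle. So again 0 < ∠(a,c) < ∠(a,b). Transporting the direction of c along a gives an element of D strictly between u and v. ∎

**Lemma 4.** Every current μ with supp μ ⊂ supp Λ gives full measure to the set N of endpoints of D-lines.

*Proof.* Let g ∈ E := supp Λ ∖ N. By (3) and (F1), g = ∂c for a limit c of D-lines. The straight pieces of c have directions in D. The strip of g has width zero, since otherwise its interior would contain D-lines. So c is the only geodesic with endpoints g, and it contains a cone point.

For p ∈ P, let E_p consist of those g ∈ E for which p is the only cone point on c. These sets are pairwise disjoint, and γE_p = E_{γp}. Choose a compact set in X whose translates cover X. Let W ⊂ G be the compact set of endpoints of geodesics meeting it. Since Γ acts freely on P,

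$$\sum_{\gamma\in\Gamma}\mu(E_p\cap\gamma W)=\sum_{\gamma\in\Gamma}\mu(E_{\gamma^{-1}p}\cap W)\le\mu(W)<\infty .$$

Every point of G lies in infinitely many of the sets γW. Hence μ(E_p) = 0.

The rest of E is countable by (F3), so it suffices to show that it contains no atom g. An atom is fixed by some γ ≠ 1, so the corresponding geodesic c is periodic. By (F3) and periodicity, c makes angle π on the same side at every cone point. It then bounds a flat strip of positive width on that side, a contradiction. ∎

## 4. Finitely many directions

From now on, a subscript j refers to (φ_j,ν_j).

**Proposition 5.** Theorem 2(a) holds when D₁ and D₂ are finite.

*Proof.* Write Λ for the common current.

**Step 1: matching the lines.** Since ν_j is finitely supported, a single line has m_{ν_j}-measure zero. A strip of D_j-lines of positive width carries a positive multiple of transverse Lebesgue measure. Thus, in either surface, the atoms of Λ are exactly the endpoints of such strips.

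Call a D₁-line l *good* if ∂l ∈ N₂. Almost every D₁-line is good. For a good line l, define a D₂-line l′ as follows.

* If ∂l is not an atom, l′ is the unique line of X₂ with the same endpoints.
* If ∂l is an atom, l′ is the line with the same endpoints that divides its strip in the same ratio as l does, measured from the left.

The map l ↦ l′ is a Γ-equivariant, measure-preserving bijection between sets of full measure. It commutes with reversing orientation, and its inverse is given by the same construction. It has two further properties.

1. It preserves positive crossing and, by Lemma 3, consecutiveness.
2. If k and l are disjoint, then so are k′ and l′, and k′ lies on the same side (left or right) of l′ as k does of l.

In property 2, the side is determined by the endpoints unless k and l lie in a common strip. In that case it is preserved by construction.

**Step 2: a multivalued affine map.** Let Y_j be the space of pairs (x,u), where x ∈ X_j∖P_j and u is a unit vector at x with direction in D_j. It is a finite cover of X_j∖P_j, possibly disconnected.

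For y = (x,u), let v be the next direction of D_j after u, counterclockwise. Let a(y) and b(y) be the trajectories through x in the directions u and v. For almost every y ∈ Y₁, both are good lines. Then (a(y)′, b(y)′) is consecutive. So it equals (a(Ty), b(Ty)) for a unique point Ty ∈ Y₂. We claim that T agrees almost everywhere with a locally affine map.

Every point of Y₁ lies in the interior of a flat parallelogram

$$\{(x_0+su+tv,\;u):0\le s\le s_1,\ 0\le t\le t_1\}$$

whose four sides lie on good lines. Let a_t be the trajectory in direction u through x₀ + tv. Let b_s be the trajectory in direction v through x₀ + su. These are good lines for almost all t and s. The good lines a_t are pairwise disjoint, and so are the good lines b_s.

By properties 1 and 2, the lines a′₀, a′_{t₁}, b′₀, b′_{s₁} bound a quadrilateral in X₂. The two lines at each corner are consecutive. The set D₂ is parallel along lines, and either member of a consecutive pair of directions determines the other. So all four crossing angles have the same value α, and the interior angles are α, π−α, α, π−α.

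By Gauss–Bonnet, the quadrilateral contains no cone point. It is therefore a Euclidean parallelogram. It is spanned at the corner x′₀ = a′₀ ∩ b′₀ by the directions u′ of a′₀ and v′ of b′₀.

Suppose b_s is good. Consider the D₁-lines b such that (a₀,b) is consecutive and b lies to the right of b₀ and to the left of b_s. These are exactly the lines b_σ with 0 < σ < s. By (2), they have measure

$$\nu_1(\{v\})\det(u,v)\,s .$$

The correspondence of Step 1 preserves this description. In X₂ it describes a set of measure

$$\nu_2(\{v'\})\det(u',v')\,s',$$

where s′ is the distance from x′₀ to a′₀ ∩ b′_s. Hence s′ = λs for a constant λ > 0. Likewise, a′_t meets b′₀ at distance κt from x′₀, for a constant κ > 0. Therefore, whenever a_t and b_s are good,

$$T(x_0+su+tv,\;u)=(x_0'+\lambda s\,u'+\kappa t\,v',\;u').\tag{5}$$

This proves the claim.

The affine maps (5) agree almost everywhere on overlaps, hence everywhere. They define an equivariant locally affine map Y₁ → Y₂, which we still call T. Exchanging the two surfaces gives its inverse. Formula (5) also shows:

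$$\text{if }a(y)\text{ is good, the base point of }Ty\text{ lies on }a(y)'.\tag{6}$$

Only finitely many linear parts occur in (5), so T is bi-Lipschitz on each component for the path metrics. The componentwise metric completion Ȳ_j of Y_j is a branched cover pr_j : Ȳ_j → X_j, obtained by adding points over P_j. Thus T extends to a homeomorphism Ȳ₁ → Ȳ₂ that matches the added points. Put

$$\Phi=\mathrm{pr}_2\circ T:\bar Y_1\to X_2 .$$

**Step 3: all branches agree at cone points.** Let p ∈ P₁, let p̂ ∈ Ȳ₁ lie over p, and put q = Φ(p̂) ∈ P₂.

*Claim. For every good line l, the point q lies on the same side of l′ as p does of l.*

The idea of winding around a cone point is inspired by the chains of [BL].

We start with an observation. Suppose a geodesic [p,z] meets a line k orthogonally at z. Then every point w ∈ k is seen from p at an angle less than π/2 from z. Indeed, for w ≠ z, the comparison triangle of p, z, w has angle at least π/2 at z. Its angle at p is therefore less than π/2, and this bounds the angle in X₁.

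Let ω > 2π be the cone angle at p. Identify the directions at p with ℝ/ωℤ so that the shortest path from p to l has direction 0. By the observation, l is seen from p within the arc (−π/2, π/2).

Parametrize a punctured neighbourhood of p̂, many-to-one, by polar coordinates (r,ϑ) with ϑ ∈ ℝ. Here (r,ϑ) lies over the point at distance r from p in direction ϑ mod ω. The vector u attached to these points is parallel. So it is orthogonal to the radial direction for all ϑ in some coset ϑ₀ + 2πℤ.

Modulo ω, this coset has the same image as ϑ₀ + (ω−2π)ℤ. The latter meets the interval [π, ω−π], whose length is ω − 2π > 0. So we can choose ϑ ∈ ϑ₀ + 2πℤ whose class modulo ω lies in [π, ω−π].

Let y_r = (r,ϑ). For almost every small r, the trajectory a(y_r) is a good line. It is orthogonal to the radial segment, so it is seen from p within the arc (π/2, ω−π/2). It is therefore disjoint from l. For r < d(p,l), it lies on the side of l containing p.

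By property 2 and (6), Φ(y_r) lies on the corresponding side of l′. As r → 0, we have Φ(y_r) → q. Since q is a cone point, it does not lie on l′. This proves the claim.

It follows that no line l′ separates the images of two points over p. But any two distinct points of X₂ are separated by a set of lines of positive measure, by (2), (F2) and admissibility. Hence Φ is constant on pr₁⁻¹(p).

**Step 4: descent.** Lift a triangulation as in (F1) to X₁, and let Δ be one of its triangles. Each lift of Δ to Ȳ₁, followed by Φ, gives a continuous map Δ → X₂. Away from the vertices, this map is locally affine and avoids P₂. It therefore sends straight segments to geodesics, at constant speed.

Geodesics in X₂ are unique, so the map is determined by its values at the vertices: first on the edges, then on the interior. By Step 3, it does not depend on the lift.

Thus Φ descends to an equivariant continuous map X₁ → X₂ that is locally affine off P₁ and sends P₁ to P₂. The same argument for T⁻¹ gives its inverse. The induced homeomorphism of S acts trivially on Γ, so it is isotopic to the identity. It is the required affine equivalence. ∎

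## 5. Proof of Theorem 2

### Multi-foliation currents

Suppose H is finite, and let H^± be the group generated by H and −Id. For u ∈ S¹, let μ_u be the current associated with the uniform probability measure on the orbit H^±u. It is nonzero and symmetric. Up to scale, it is a symmetrized multi-foliation current of [PS]. For admissible ν, formulas (2) and (3) give

$$\Lambda(\varphi,\nu)=\int\mu_u\,d\nu(u),\qquad \operatorname{supp}\mu_u\subset\operatorname{supp}\Lambda(\varphi,\nu)\quad(u\in D).\tag{7}$$

**Lemma 6.** The map u ↦ μ_u is weak-\* continuous.

*Proof.* Let ξ ∈ C_c(G). Choose a nonnegative ρ ∈ C_c(X) whose integral J(c) along c is at least 1 for every geodesic c with ∂c ∈ supp ξ. Write l(x,w) for the trajectory through x in direction w. Then

$$\int\xi\,d\mu_u=\frac1{|H^\pm|}\int_X\ \sum_{w\in H^\pm u}\frac{\xi(\partial l(x,w))}{J(l(x,w))}\,\rho(x)\,dx,$$

where terms with zero numerator are omitted. If u_k → u, then for almost every x all the trajectories involved are lines. They converge by (F2), and dominated convergence applies. ∎

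### Reduction to finite holonomy

Under either hypothesis of Theorem 2, supp Λ₁ = supp Λ₂. If H₁ is finite, Lemma 4 and (7) give

$$\mu^1_u(G\setminus N_2)=0\quad\text{for every }u\in D_1.\tag{8}$$

Here the superscript indicates the surface.

Suppose D₁ ≠ S¹. Then H₁ is finite, and D₁ contains consecutive directions u and v. By (8), for almost every point of a chart, the lines through it in directions u and v have endpoints in N₂. Lines of X₂ with these endpoints are consecutive, by Lemma 3. So D₂ ≠ S¹.

The same argument applies with the indices exchanged. Thus either D₁ = D₂ = S¹, or both holonomy groups are finite. In the first case, (3) and (F5) prove the theorem. **Assume from now on that H₁ and H₂ are finite.**

### Matching the directions

Let C_j = D_j/H_j^±. Define Θ_j : N_j → C_j by sending the endpoints of a D_j-line to the class of its direction. This map is well defined by (F1). It is invariant under Γ and under reversing orientation.

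It is also continuous. Indeed, suppose ∂l_k → g in N_j. Any subsequence of the lines l_k has a further subsequence converging to a geodesic in the strip of g. The straight pieces of that geodesic have direction class Θ_j(g).

**Lemma 7.** For each u ∈ D₁, the map Θ₂ is constant on N₂ ∩ supp μ¹_u. Its value ψ(u) defines a homeomorphism ψ : C₁ → C₂. The inverse of ψ is obtained by exchanging the surfaces.

*Proof.* By (8) and continuity of Θ₂, the first assertion says that Θ₂ is μ¹_u-almost everywhere constant.

Let Z be the translation cover of φ₁. For almost every z ∈ Z, the trajectory through z in direction u determines a Γ-orbit of lines of X₁ with endpoints in N₂. Let A_u(z) be the value of Θ₂ on these endpoints. The measurable function A_u is invariant under the flow in direction u. We must show that it is almost everywhere constant.

*Ergodic directions.* If the flow in direction u is ergodic, this is immediate.

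*Consecutive directions.* Let u, v ∈ D₁ be consecutive. By Lemma 3, for almost every z, the values A_u(z) and A_v(z) are the classes of a consecutive pair in D₂. So each determines the other, by a rule independent of z. Both functions are therefore invariant almost everywhere under both flows. These flows are transverse, so by Fubini the functions are almost everywhere constant on each small parallelogram. Since Z is connected, they are almost everywhere constant.

*Limits.* The directions treated so far are dense in D₁. Interior points of D₁ are limits of ergodic directions by (F6). The other points are limits of endpoints of components of S¹∖D₁.

Suppose u_k → u in D₁, and the assertion holds for each u_k. Pass to a subsequence along which ψ(u_k) converges to some c ∈ C₂. Let g ∈ N₂ ∩ supp μ¹_u. By Lemma 6, every neighbourhood of g has positive μ¹_{u_k}-measure for large k. It then contains a point of N₂ at which Θ₂ = ψ(u_k). Continuity of Θ₂ gives Θ₂(g) = c.

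This proves the first assertion for every u. The same argument shows that ψ is continuous.

Finally, let ψ̃ : C₂ → C₁ be the map obtained by exchanging the surfaces. Given u ∈ D₁, use (8) to choose a line of X₁ with direction u and endpoints g ∈ N₂. Then Θ₂(g) = ψ(u), so g ∈ N₁ ∩ supp μ²_{ψ(u)} by (3). Hence ψ̃(ψ(u)) = Θ₁(g), which is the class of u. By symmetry, ψ̃ = ψ⁻¹. ∎

**Lemma 8.** There are non-parallel directions u₁, u₂ ∈ D₁ such that each μ¹_{u_k} is a positive multiple of μ²_{ψ(u_k)}.

*Proof under hypothesis (a).* We show that every u ∈ D₁ has this property. Let Λ be the common current. Choose continuous functions χ_k ≥ 0 on C₂ that are positive at ψ(u) and whose supports shrink to ψ(u). By (7), (8) and Lemma 7,

$$M_k:=(\chi_k\circ\Theta_2)\,\Lambda=\int\chi_k(\psi(v))\,\mu^1_v\,d\nu_1(v)=\int\chi_k(w)\,\mu^2_w\,d\nu_2(w).$$

The numbers α_k = ∫χ_k∘ψ dν₁ and β_k = ∫χ_k dν₂ are positive. Since ψ is a homeomorphism, Lemma 6 gives

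$$M_k/\alpha_k\to\mu^1_u,\qquad M_k/\beta_k\to\mu^2_{\psi(u)}.$$

Both limits are nonzero, so they are proportional.

*Proof under hypothesis (b).* By (F6), D₁ contains two non-parallel uniquely ergodic directions. Let u be one of them. By Lemmas 4 and 7, the current μ²_{ψ(u)} is carried by endpoints of lines of X₁ with direction in H₁^±u. There are no cylinders in these directions, so we may regard it as a measure on those lines.

Its product with arclength descends to a finite flow-invariant measure on the unit vectors of (S,φ₁) with direction in H₁^±u. This measure is invariant under reversal. The space of these vectors is either one copy of Z with the flow in direction u, or two copies exchanged by reversal. By unique ergodicity, the measure is a multiple of area. So μ²_{ψ(u)} is a multiple of μ¹_u. ∎

### End of the proof

By Lemma 8, there are c₁, c₂ > 0 with

$$\mu^1_{u_1}+\mu^1_{u_2}=c_1\,\mu^2_{\psi(u_1)}+c_2\,\mu^2_{\psi(u_2)} .$$

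The left side is Λ(φ₁,σ₁) for a finitely supported admissible measure σ₁. The right side is Λ(φ₂,σ₂) for a finitely supported H₂^±-invariant measure σ₂.

The support of this current contains linked pairs. By (3), there are crossing lines of X₂ with directions in supp σ₂. So σ₂ is admissible too, and Proposition 5 gives an affine equivalence. This proves Theorem 2. ∎

## 6. Proofs of the main results

Let ν_F^s be the average of ν_F and its image under −Id. It is admissible by (4). The current Λ(φ,ν_F^s) is the symmetrization of Λ_F, and it has the same intersection numbers as Λ_F.

**Proof of Theorem A.** By (1) and (F4), the symmetrizations of Λ_{F₁} and Λ_{F₂} agree. Theorem 2(a) gives an affine equivalence f. Replacing F₂ by f\*F₂, we may assume that φ₁ = φ₂. It remains to show that F₁ = F₂.

If H is infinite, both norms are multiples of the Euclidean norm. The length of any one essential curve shows that the multiples agree.

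Suppose H is finite, and let u be the direction of a closed orbit on Z. This orbit projects to a closed geodesic γ of S, of Euclidean length t > 0. By Lemma 1,

$$tF_1(u)=\ell_{F_1}(\gamma)=\ell_{F_2}(\gamma)=tF_2(u).$$

Such directions are dense by (F6), so F₁ = F₂. ∎

**Proof of Theorem B.** The current Λ_F is invariant under affine equivalence, and adding a linear function to F does not change h + h″. This proves the "if" direction.

Conversely, suppose Λ_{F₁} = Λ_{F₂}. Applying Theorem 2(a) to the symmetrizations, we may again assume that φ₁ = φ₂.

For fixed φ, the current Λ(φ,ν) determines m_ν. Indeed, the endpoint map is injective outside countably many strips, and on each strip m_ν is a multiple of transverse Lebesgue measure. In turn, m_ν determines ν by (2). Hence ν_{F₁} = ν_{F₂}.

The difference h₂ − h₁ therefore solves h + h″ = 0, so F₂ − F₁ is linear. It is H-invariant, so it is a parallel 1-form. It vanishes if H is nontrivial or if both norms are symmetric. ∎

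**Proof of Theorem C.** Apply Theorem 2(b) to ν_{F₁} and ν_{F₂}. ∎

When H₁ is finite, this proof needs only two non-parallel extreme directions that are uniquely ergodic.

**Proof of Corollary D.** The current μ₀ of [PS] assigns transverse Lebesgue measure to the oriented lines whose directions are n-th roots of unity. So μ₀ = Λ(φ,ν), where ν is the counting measure on these roots.

Let Q be the regular n-gon centred at 0, with side length 4, whose outer normals are the n-th roots of unity. Its support function F is a ℤ/nℤ-invariant norm with ν_F = ν. Thus μ₀ = Λ_F.

If two structures have the same μ₀, Theorem B gives an affine equivalence between them. Let A be its linear part in any pair of 1/n-translation charts. Then F∘A − F is linear, which means that AᵀQ is a translate of Q. Comparing centroids gives AᵀQ = Q. Since A preserves orientation, it is a rotation by a multiple of 2π/n. So the equivalence is an isomorphism of 1/n-translation structures. ∎
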